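\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb,enumerate}

\newtheorem{obs}{Observation}
\newcommand{\CH}{\mathit{CH}}

\title{Highway Hulls with Two Pointers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Suppose that travel along a line $H$ is faster than travel in the rest of the Euclidean plane. The \emph{highway hull} of a set of $n$ points is its smallest superset that is closed under taking quickest paths. Aloupis et al.\ computed this hull in $O(n\log^2 n)$ time and $O(n\log n)$ space, and Dai, Kao and Lee lowered the time to $O(n\log n)$. Both algorithms maintain curved region boundaries and query a geometric data structure.

\hspace{5mm}
We give a divide-and-conquer algorithm that needs neither. Its merge step is a two-pointer scan of linked lists, and it runs in $O(n\log n)$ worst-case time and $O(n)$ space. The proof is self-contained, treats all speeds at once, and makes no general position assumption.
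\end{abstract}

\section{Introduction}

When a fast road is available, the quickest route between two places need not be straight, and the basic structures of computational geometry change accordingly. In the simplest model the road is a line $H$, the \emph{highway}, which may be joined or left anywhere. The speed is $v>1$ on $H$ and $1$ elsewhere, and a \emph{shortest path} is one of least travel time.

The \emph{highway hull} of a point set $S$, introduced by Hurtado, Palop and Sacrist\'an~\cite{HPS99}, is the smallest set that contains $S$ and every shortest path between two of its own points. It consists of convex \emph{clusters} strung along $H$~\cite{P03}, and the problem is to decide which points share a cluster. The difficulty is that merges cascade. Merging two clusters creates a new edge, and a point inside that edge may be within walking range of a third cluster, possibly a distant one.

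We handle the cascade with two ideas. The first is easiest to see for $v=\infty$. Two points above $H$ can then walk to each other without loss of time exactly when the disks centered at them and tangent to $H$ meet. So clusters behave like convex bodies resting on $H$, and a collision across a gap between clusters is found by climbing its two walls with two pointers. The second idea is that a climb which finds a collision pays for itself, since all that it has passed disappears in the merge. Divide and conquer ensures that only two gaps need attention at any time.

Section~\ref{sec:groups} gives the algorithm and its analysis. Section~\ref{sec:hull} proves that the groups it finds yield the hull. That section is essentially the known structure theory, which we prove in order to cover ties, open edges and points on both sides of $H$.

\subsection{Related Work}

Palop~\cite{P03} described the clusters and computed them in $O(n^2)$ time. Yu and Lee~\cite{YL07} proposed an incremental algorithm based on \emph{walking regions}, which are bounded by parabolic arcs. Aloupis et al.~\cite{A10} showed that it misses merges caused by the interiors of edges. They repaired it by studying how the boundaries of walking regions cross and by building a ray shooting structure with insertion and rollback. This gave $O(n\log^2 n)$ time and $O(n\log n)$ space. They also noticed that the hull can have open edges.

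The closest work is that of Dai, Kao and Lee~\cite{DKL13}, who obtained the optimal $O(n\log n)$ time for all $L_p$ metrics. They keep the incremental scheme and its point inclusion test. They replace ray shooting by asking whether an input point lies above a segment, and answer this with the compact interval trees of Guibas, Hershberger and Snoeyink~\cite{GHS90}. Our time bound is therefore not new. The contribution is an algorithm and a proof that use none of these components.

Several ingredients are borrowed. Repeatedly replacing intersecting convex sets by their hull was studied, with other methods, by Barba et al.~\cite{BBBS13} and by Dahlhaus, Har-Peled and Hu~\cite{DHH19}. Joining hulls by divide and conquer goes back to Preparata and Hong~\cite{PH77}, and charging work to deleted vertices to Graham~\cite{G72}. We alternate two searches and pay only for the one that finishes first, as do Even and Shiloach~\cite{ES81}. Lemma~\ref{lem:shield} plays the role of the dominance properties in~\cite{YL07,A10,DKL13}.

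\section{Grouping the Points}
\label{sec:groups}

\subsection{Model}

We work on a real RAM with square roots. Let $H$ be the $x$-axis, whose points we identify with their abscissae. For $1<v\le\infty$ put $\alpha=\arcsin(1/v)$, $c=\cos\alpha$ and $t=\tan\alpha$. Paths are simple, and in case of a tie all quickest paths count as shortest. We write $\CH$ for the ordinary convex hull.

The \emph{footprint} of a point $p=(x_p,y_p)$ is the interval $I(p)=[p^-,p^+]$ of $H$, where $p^\pm=x_p\pm t|y_p|$. Let $x_p\le x_q$. By Snell's law, a shortest path from $p$ to $q$ is either the segment $pq$ or the \emph{highway path} $p,p^+,q^-,q$, which exists only if $p^+<q^-$ (see~\cite{P03}). The highway path takes time $T=c(|y_p|+|y_q|)+(x_q-x_p)/v$, and expanding the squares gives
\[
|pq|^2-T^2=c^2(q^--p^+)^2-4\max(y_py_q,0).
\]
Call two points \emph{near} if the segment between them is a shortest path. For points above $H$ define
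\[
\varphi(p,q)=q^--p^+-\tfrac2c\sqrt{y_py_q}.
\]
The identity yields the following.

\begin{obs}\label{obs:near}
Points whose footprints meet are near. If $p,q$ are above $H$ and $x_p\le x_q$, then they are near iff $\varphi(p,q)\le0$, and a highway path is shortest iff $\varphi(p,q)\ge0$. A point off $H$ is near a point on $H$, or on the other side of $H$, only if their footprints meet.
\end{obs}

For the rest of this section the input consists of $n$ points strictly above $H$. We partition them into \emph{groups} whose $x$-ranges are disjoint, and write $X<Z$ if $X$ is left of $Z$. The \emph{roof} of a group $X$ is its upper convex hull, where every point of $X$ on that hull counts as a vertex. A roof edge is \emph{long} if its endpoints are not near. A point in the relative interior of a long edge is \emph{missing}; input points are never missing.

A \emph{link} between groups $X<Z$ is a pair $p\in\CH(X)$, $q\in\CH(Z)$ such that
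\[
\varphi(p,q)\le0,\quad\text{with strict inequality if $p$ or $q$ is missing.}
\]
The clause on missing points matters only in ties. Our task is to carry out the following \emph{merging process}, in any order. Initially, points with equal abscissa form a group. As long as two groups are linked, they are merged, together with all groups between them.

\subsection{Algorithm: Preliminary Lemmas}

A point $p$ \emph{reaches} the height $h\ge0$ if $h\le2y_p$. In that case let
\[
\ell_h(p)=p^--\tfrac1c\sqrt{h(2y_p-h)},\qquad
r_h(p)=p^++\tfrac1c\sqrt{h(2y_p-h)}.
\]
For $v=\infty$, these are the ends of the chord at height $h$ of the disk mentioned in the introduction.

\begin{lemma}\label{lem:disk}
$\varphi(p,q)$ is the minimum of $\ell_h(q)-r_h(p)$ over the heights reached by both points, and the minimum is attained at some $h>0$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
$\sqrt h\sqrt{2y_q-h}+\sqrt{2y_p-h}\sqrt h\le2\sqrt{y_py_q}$,
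with equality for $h=2y_py_q/(y_p+y_q)$.
\qed\end{proof}

Thus $(p,q)$ is a link iff $\ell_h(q)\le r_h(p)$ for some $h>0$, strictly if $p$ or $q$ is missing. We then speak of a link \emph{at height} $h$. It is \emph{clear} if no point of a group between $X$ and $Z$ reaches $h$.

\begin{lemma}\label{lem:shield}
If there is a link, then there is a clear link.
\end{lemma}
\begin{proof}
Take a link $(p,q)$, at height $h$, with the fewest groups in between. Suppose that a point $w$ of one of these groups reaches $h$, and note that $\ell_h(w)\le x_w\le r_h(w)$. If $x_w<r_h(p)$, then $(p,w)$ is a link. If $x_w>\ell_h(q)$, then $(w,q)$ is a link. Otherwise $r_h(p)=x_w=\ell_h(q)$, so $p$ is not missing and $(p,w)$ is again a link. Each case contradicts our choice.
\qed\end{proof}

As $h$ grows, the point of $\CH(X)$ that maximizes $r_h$ climbs the right side of the roof. We record the heights at which it leaves each edge. Walk along the roof from its right end for as long as it rises strictly, visiting $a_0,\dots,a_k$. The \emph{right pieces} of $X$ are the edges $a_0a_1,\dots,a_{k-1}a_k$, followed by the single point $a_k$. Each piece has a \emph{level}. The level of $a_k$ is $2y_{a_k}$. For an edge $ab$ with upper end $b$, let $\sigma=(x_a-x_b)/(y_b-y_a)$ and consider
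\[
\kappa_h(b)=\frac{\partial r_h}{\partial y}(b)=t+\frac1c\sqrt{\frac{h}{2y_b-h}},
\]
which increases from $t$ to $\infty$ as $h$ goes from $0$ to $2y_b$. The level of $ab$ is the $h$ with $\kappa_h(b)=\sigma$, or $0$ if $\sigma\le t$. It can be computed in constant time. Note that the top point of every piece reaches the level of that piece. \emph{Left pieces} and their levels are defined by reflection, and the next two lemmas have mirror images for them.

\begin{lemma}\label{lem:piece}
Suppose that some point of $X$ reaches $h>0$. Among the points of $\CH(X)$ that reach $h$, exactly one maximizes $r_h$. It lies on the first right piece of level at least $h$.
\end{lemma}
\begin{proof}
Since $r_h$ is strictly increasing in both coordinates, any maximizer is on the chain $a_0\dots a_k$. Along this chain $x$ is a concave function of $y$, so $r_h$ is a strictly concave function of $y$ and the maximizer is unique. Consider an edge $ab$ of the chain. If $2y_b>h$, the derivative of this function on arriving at $b$ is $\kappa_h(b)-\sigma$. If the level of $ab$ is less than $h$, then this derivative is positive or $2y_b\le h$, so the maximizer is at $b$ or higher. Otherwise the derivative is at most $0$, and the maximizer is at $b$ or lower.
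\qed\end{proof}

\begin{lemma}\label{lem:charge}
Let $ab$ be a right piece with upper end $b$ and level $h$. Let $q$ be a point above $H$ that reaches $h$, has $x_q>x_a$, and is not near $b$. Then $a$ is strictly below the segment $bq$.
\end{lemma}
\begin{proof}
It suffices to show that $q$ is strictly above the line $ab$, that is, that $D=(x_q-x_b)+\sigma(y_q-y_b)$ is positive. Lemma~\ref{lem:disk} gives $r_h(b)<\ell_h(q)$. If $h>0$, then the concave function $r_h$ has gradient $(1,\sigma)$ at $b$, so $r_h(b)<r_h(q)\le r_h(b)+D$. If $h=0$, then $\sigma\le t$, so $x_b+\sigma y_b\le r_0(b)<x_q$.
\qed\end{proof}

\subsection{Algorithm: Description}

The groups are kept in a doubly linked list, and so is each roof. Two neighboring roofs are joined by concatenating them and then deleting vertices at the junction while one of them is strictly below the segment between its neighbors. Merging $g$ consecutive groups thus takes $O(g+d)$ time, where $d$ is the number of vertices deleted.

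\subsubsection{Scanning a gap.}
Fix the gap between two consecutive groups. One pointer runs through the right pieces of the groups left of the gap, nearest group first. The other runs through the left pieces of the groups right of the gap, nearest group first. With the pointers at $e$ and $f$, one \emph{step} is as follows.
\begin{enumerate}
\item If $e\times f$ contains a link, the scan \emph{succeeds} and reports the groups of $e$ and $f$.
\item Otherwise drop the piece of lower level (either one in a tie) and advance its pointer. If no piece is left on that side, the scan \emph{fails}.
\end{enumerate}
A step takes constant time. Indeed, on $e\times f$ the function $\varphi$ is a quadratic polynomial in $(\sqrt{y_p},\sqrt{y_q})$, which ranges over a rectangle. There is a link iff its minimum is negative, or its minimum is zero and is still attained when long edges are replaced by their endpoints.

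\begin{lemma}\label{lem:scan}
(i) If a clear link crosses the gap, the scan succeeds.
(ii) Suppose that the scan reports $X$ and $Z$, and that merging the $g$ groups from $X$ to $Z$ deletes $d$ roof vertices. Then the scan took at most $g+d$ steps.
\end{lemma}
\begin{proof}
(i) Let $(p,q)$ be a clear link at height $h$ between $X$ and $Z$. On each side of the gap take the first piece of level at least $h$, and call these $e$ and $f$. As the link is clear, they belong to $X$ and $Z$. By Lemma~\ref{lem:piece}, $e$ contains the maximizer of $r_h$ in $\CH(X)$, and $f$ contains the minimizer of $\ell_h$ in $\CH(Z)$. These two points form a link, since they either are $p$ and $q$ or make the inequality strict. A pointer that arrives at $e$ or $f$ waits there while the other passes pieces of level less than $h$. So the pair $e,f$ is tested unless the scan succeeds earlier.

(ii) At most $g-2$ single points are dropped, one for each group between $X$ and $Z$. When an edge $ab$ is dropped, the top point $q$ of the opposite piece reaches the level of $ab$. The step found no link, so $q$ is not near $b$. Both $b$ and $q$ end up in the merged group, so by Lemma~\ref{lem:charge} the merge deletes $a$. Different dropped edges have different lower ends, hence at most $d$ edges are dropped.
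\qed\end{proof}

\subsubsection{Divide and conquer.}
Sort the points once. Split the list of initial groups in half, complete the merging process recursively in each half, and concatenate the results. Let $M$ be the last group of the left half, and repeat the following \emph{round}.
\begin{quote}
Scan the (at most two) gaps next to $M$, alternating steps between the scans that are still running. As soon as one succeeds, merge the reported groups and all groups between them, call the result $M$, and start a new round. If all the scans fail, return.
\end{quote}

\begin{lemma}\label{lem:algo}
The algorithm completes the merging process in $O(n\log n)$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
Every merge is justified by a link. Each new $M$ contains the previous one, so the other groups are unchanged since the recursive calls. Hence no two groups on the same side of $M$ are linked, and every link crosses a gap next to $M$. By Lemmas~\ref{lem:shield} and~\ref{lem:scan}(i), no link remains when the call returns.

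By Lemma~\ref{lem:scan}(ii) and the alternation, a successful round costs $O(g+d)$. It reduces the number of groups by $g-1\ge g/2$, and a deleted vertex never returns to a roof. So the successful rounds of all calls together cost $O(n)$. Each call has one further round, whose cost is linear in the number of its points. These rounds cost $O(n)$ at each of the $O(\log n)$ depths of the recursion. The lists take linear space.
\qed\end{proof}

\section{The Euclidean Highway Hull}
\label{sec:hull}

Now let $S$ be any set of $n$ points, and let $R$ be its highway hull.

\subsection{The Part on the Highway}

Suppose first that $S$ is strictly on one side of $H$, say above, and that $\varphi(p,q)<0$ for all $p,q\in S$. Since $\varphi$ is convex, the same holds for all $p,q\in\CH(S)$. No highway path is then shortest, and $R=\CH(S)$. This case is recognized in $O(n\log n)$ time. For fixed $p$, the value $\varphi(p,q)$ is an affine function of $(q^-,\sqrt{y_q})$, so its maximum is found by binary search on the convex hull of these $n$ pairs.

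In every other case $R$ meets $H$, and we assume this from now on. Define $J=[j_1,j_2]$ by
\[
j_1=\min\bigl(\{p^+:p\in S\}\cup(\CH(S)\cap H)\bigr),\qquad
j_2=\max\bigl(\{p^-:p\in S\}\cup(\CH(S)\cap H)\bigr).
\]
Here $j_1\le j_2$, because either $\CH(S)$ meets $H$ or some pair has $p^+<q^-$. It follows that $J$ meets the footprint of every point of $S$, and that $\CH(S\cup J)\cap H=J$.

\begin{lemma}\label{lem:J}
$J\subseteq R$.
\end{lemma}
\begin{proof}
The set $R\cap H$ is a nonempty interval, so by symmetry it suffices to find in it a point at or left of $j_1$. A shortest path from $p\in S$ to a point of $R\cap H$ meets $I(p)$. This settles the case $j_1=\min_{p\in S}p^+$. Otherwise $j_1$ is the crossing of $H$ with a segment $pq$, where $p,q\in S$ are on opposite sides and $x_p\le x_q$. That crossing is a convex combination of $p^+$ and $q^-$. As $j_1<p^+$, we get $q^-<p^+$. So the footprints meet, $p$ and $q$ are near, and $j_1\in R$.
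\qed\end{proof}

\subsection{The Clusters}

Apply the merging process to the points above $H$, and symmetrically to those below. We describe the upper side. The \emph{base} and the \emph{cluster} of a group $X$ are
\[
B(X)=J\cap\bigl[\min_{p\in X}p^-,\ \max_{p\in X}p^+\bigr],\qquad C(X)=\CH(X\cup B(X)).
\]
Let $C^\circ(X)$ be $C(X)$ without its missing points, and let $\Delta(w)$ be the triangle with apex $w$ and opposite side $I(w)$. The maps $w\mapsto w^\pm$ are affine on the upper halfplane, so taking convex combinations gives the following.

\begin{obs}\label{obs:tri}
If $w\in C(X)$, then $I(w)\cap J$ is a nonempty subset of $B(X)$, and $w\in\Delta(w^*)$ for some $w^*\in\CH(X)$.
\end{obs}

If $a^+<b^-$, the line $ab$ is less steep than the two upper sides of any triangle $\Delta(w)$. If moreover $X$ is on or below that line, then Observation~\ref{obs:tri} puts $B(X)$ strictly below it. In particular, long edges lie on the upper boundary of $C(X)$, and the points just below a missing point belong to $C^\circ(X)$.

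\begin{lemma}\label{lem:lower}
Every group $X$ that arises in the merging process satisfies $C^\circ(X)\subseteq R$.
\end{lemma}
\begin{proof}
Let $\rho(x)=\sup\{y:(x,y)\in R\}$. It is bounded above, since no shortest path rises above both $H$ and its own endpoints. Consider the property
\[
(*)\qquad \rho\ge\eta\text{ on the $x$-range of $X$, for some }\eta>0.
\]
We first show that $(*)$ implies the claim for $X$. Two points of height at least $\eta/2$ are near if their abscissae differ by at most $\eta$. So $\rho$ is concave on each subinterval of length at most $\eta$, and therefore on the whole $x$-range. Its graph is thus on or above the roof.

Let $ab$ be a side of the polygon $C(X)$. Its ends are in $X\cup J\subseteq R$, so $ab\subseteq R$ if they are near. Otherwise, say, $a^+<b^-$. By Observation~\ref{obs:tri}, both $a^+$ and $b^-$ are in $B(X)$, and at least one of them is strictly below the line $ab$. Hence $C(X)$ is on or below this line, and $B(X)$ is strictly below it. So $ab$ is a union of roof edges, each of which is long or contained in $R$. Thus every boundary point of $C(X)$ is missing or in $R$.

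Now take $w\in C^\circ(X)$, and intersect $C(X)$ with the vertical line through $w$. The bottom end of this intersection is in $R$. The top end is either in $R$ or missing. In the latter case it is strictly above $w$, and the bound on $\rho$ gives a point of $R$ above $w$. Vertical segments are shortest paths, so $w\in R$.

It remains to prove $(*)$, by induction. It is trivial for the initial groups. Let $(p,q)$ be a link between groups $X<Z$ that satisfy $(*)$. If $p$ or $q$ is missing, move it down slightly, which preserves $\varphi<0$. We now have two near points in $C^\circ(X)$ and $C^\circ(Z)$, hence in $R$. So $R$ contains a segment strictly above $H$ that joins the two $x$-ranges, and $(*)$ holds for the merged group.
\qed\end{proof}

\begin{lemma}\label{lem:upper}
When no link remains, $R$ is the union $F$ of $J$ and the sets $C^\circ(X)$ on both sides of $H$.
\end{lemma}
\begin{proof}
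By Lemmas~\ref{lem:J} and~\ref{lem:lower}, $S\subseteq F\subseteq R$. We must show that $F$ contains every shortest path between two points $w,w'\in F$.

The segment between two near points of $C^\circ(X)$ stays in $C^\circ(X)$. Otherwise it would pass through a missing point and, by convexity, contain an entire long edge. This is impossible, as subpaths of shortest paths are shortest. By Observation~\ref{obs:tri}, it follows that $F$ contains the segment from any $w\in F$ to any point of $I(w)\cap J$. There are now three cases.
\begin{enumerate}
\item The path is a highway path, say $w,w^+,w'^-,w'$. Both footprints meet $J$, so $w^+$ and $w'^-$ are in $J$, and the path is in $F$.
\item The path is a segment that meets $H$. It does so within $\CH(S\cup J)\cap H=J$. Either it lies in $J$, or it meets $H$ in one point, which is in both footprints by Observation~\ref{obs:near}. Again the path is in $F$.
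\item The path is a segment strictly on one side of $H$, say above, with $w\in C^\circ(X)$ and $w'\in C^\circ(Z)$. We are done if $X=Z$, so suppose that $X<Z$. We have $\varphi(w,w')\le0$. Replace $w$ and $w'$ by the apexes $w^*$ and $w'^*$ of Observation~\ref{obs:tri}. This either changes nothing or strictly decreases $\varphi$. In both cases we obtain a link, a contradiction.\qed
\end{enumerate}
\end{proof}

To report the hull, we compute $J$, find the groups by Lemma~\ref{lem:algo}, compute each $C(X)$ with a convex hull algorithm, and mark the long roof edges as open.

\begin{theorem}
For every speed $1<v\le\infty$, the Euclidean highway hull of any $n$ points, including its open edges, can be computed in $O(n\log n)$ worst-case time and $O(n)$ space.
\end{theorem}

\section{Discussion}

The theorem contains the $O(n\log^2n)$ time and $O(n\log n)$ space bounds of Aloupis et al.~\cite{A10}, and its running time is optimal in the algebraic model~\cite{DKL13}. We have treated only the Euclidean metric, whereas~\cite{DKL13} covers all $L_p$ metrics.

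Once the points are sorted, all the rounds that merge groups take linear time in total. In the grouping, the logarithmic factor comes only from the last round of each call, which certifies that no link is left. Can these certificates be reused, so that sorted points are grouped in linear time?

\end{document}
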